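\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage[colorlinks=true,urlcolor=blue,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem*{theorem*}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\def\bC{{\mathbb C}}
\def\bP{{\mathbb P}}
\def\bZ{{\mathbb Z}}
\def\ka{{\mathcal A}}
\def\ke{{\mathcal E}}
\def\ko{{\mathcal O}}
\def\bd{{\boldsymbol d}}
\def\bh{{\boldsymbol h}}
\def\bk{{\boldsymbol k}}
\def\pr{\operatorname{pr}}
\def\rank{\operatorname{rank}}

\title{Cyclic multilinear systems and Nash discriminants}
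\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14C17, 14N05, 14M12, 91A06}

\begin{document}

\begin{abstract}
The Nash discriminant variety parametrizes the games of a given format whose Nash equilibrium scheme fails to be finite and reduced. Neuhaus, Portakal, Sodomaco and Tung determined its irreducible components and their degrees for all balanced formats with at least three players. Their proof uses the Euler obstructions of a toric variety and Pokidkin's classification of the components of discriminants.

We give a short proof that needs neither. A square multilinear system is called cyclic if its equations and unknowns can be numbered cyclically so that equation $a$ involves the unknowns $a$ and $a+1$. We show directly that, with at least two groups of unknowns, the discriminant of such a system is an irreducible hypersurface of the expected degree. This settles strictly balanced formats and gives the hypersurface component for on-boundary formats. The remaining component comes from the rank drop of one matrix, and the Porteous formula gives its degree.
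\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The totally mixed Nash equilibria of an $n$-player game of format $\bd=(d_1,\dots,d_n)$ are the positive solutions of a square system of multilinear equations. Over $\bC$, these equations cut out the \emph{Nash equilibrium scheme} in $\bP^\bd=\prod_{i=1}^n\bP^{d_i-1}$. We assume $n\ge3$ and $2\le d_1\le\dots\le d_n$, and put
\[
    k_i\coloneqq d_i-1\,,\qquad C\coloneqq k_1+\dots+k_n\,.
\]
The format is \emph{strictly balanced} if $2k_n<C$, \emph{on-boundary} if $2k_n=C$, and \emph{balanced} in either case. For a generic game of balanced format the scheme is finite and reduced, and McKelvey and McLennan counted its points \cite{MM97}.

The games for which the scheme is nonreduced or positive-dimensional form the \emph{Nash discriminant variety} $\Delta(\bd)$ of Abo, Portakal and Sodomaco \cite{APS26}. They showed that it contains a hypersurface. For on-boundary formats they proved that this hypersurface is unique and found its degree \cite[Theorems 3.7 and 3.26]{APS26}. The full description of the components, asked for in \cite[Problem 3.8]{APS26}, was obtained by Neuhaus, Portakal, Sodomaco and Tung \cite{NPST26}. It consists of the following two statements.

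\begin{theorem*}[Strictly balanced game formats, Corollary~\ref{cor:strict}]
If $\bd$ is strictly balanced, then $\Delta(\bd)$ is irreducible of codimension one. With $\hat z_i\coloneqq\sum_{j\ne i}z_j$, its degree equals the coefficient of $\prod_{i=1}^n z_i^{d_i-1}$ in
\begin{equation}\label{eq:strict}
    \Big(C+\sum_{i=1}^n(C-2d_i+1)z_i\Big)\prod_{i=1}^n(1+\hat z_i)^{d_i-1}\,.
\end{equation}
\end{theorem*}

\begin{theorem*}[On-boundary game formats, Corollary~\ref{cor:boundary}]
Let $\bd$ be on-boundary, and set
\[
    N\coloneqq\frac{(d_n-1)!}{(d_1-1)!\cdots(d_{n-1}-1)!}\,,\qquad e_2\coloneqq\sum_{1\le i<j\le n-1}(d_i-1)(d_j-1)\,.
\]
Then $\Delta(\bd)$ has exactly two irreducible components $D_1$ and $D_2$, of codimensions one and two, and
\begin{align}
    \deg D_1&=N\Big(d_n-1+\sum_{i=1}^{n-1}(d_i-1)(d_n-d_i-1)\Big)\,,\label{eq:D1}\\
    \deg D_2&=\frac N2\Big(d_n(d_n-1)+(4d_n-1)e_2+2e_2^2\Big)\,.\label{eq:D2}
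\end{align}
\end{theorem*}

The proof in \cite{NPST26} passes through the $\ka$-discriminant $\nabla_{\!\ka}$ of a polytope, the Nashtope. It classifies the faces of this polytope, computes their volumes and Euler obstructions, and evaluates the formula of Matsui and Takeuchi \cite{MT11} by generating functions. The components of $\Delta(\bd)$ are then identified using Pokidkin's theorems \cite{Pok26} and \cite[Theorem 3.26]{APS26}. For strictly balanced formats, \cite[Section 4]{NPST26} offers a second route to the degree of $\nabla_{\!\ka}$, through the multigraded Hurwitz forms of \cite{PSS26} and a smoothness theorem for projections of curves. The proof given here uses none of these results, only the textbook facts listed in Section~\ref{sec:prelim}.

Our starting point is the ramification computation of Abo, Lazarsfeld and Smith \cite[Example 1.3]{ALS22}, which gives the \emph{expected} degree of the discriminant of a vector bundle. They prove that this is the actual degree for very ample, $1$-jet spanned bundles \cite[Corollary 2.7]{ALS22}. The bundle of a game has neither property, because a player's equations do not involve that player's own strategy. One must therefore still show that the ramification divisor is reduced and irreducible, that it is not contracted, and that it maps with degree one onto its image. In Section~\ref{sec:cyclic} we obtain all three from a cyclic numbering of the equations and unknowns. Section~\ref{sec:nash} applies this to games, treats $D_2$ with the Porteous formula, and recovers the codimension and degree of $\nabla_{\!\ka}$ as well.

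Several other ideas are borrowed. The reduction of irreducibility to that of a determinant appears in \cite{Pok26}. The determinant we need is a special case of a theorem of Frobenius (see \cite{Sch77}), and we prove that case directly. Reading off a degenerate zero from a tangent hyperplane is the classical argument of projective duality \cite[Chapter 1]{GKZ94}. In the on-boundary case, the special role of the last player's equations is already visible in \cite{APS26,NPST26}.

\section{Preliminaries}\label{sec:prelim}

All varieties are complex, and $[p]\coloneqq\{1,\dots,p\}$. Let $P=\bP^{k_1}\times\dots\times\bP^{k_p}$ with all $k_j\ge1$, and let $r\coloneqq\dim P$.

\begin{definition}
A \emph{type} is a finite family $(S_a)$ of nonempty subsets of $[p]$. Let $H_a$ be the space of forms that are linear in the coordinates of the $j$-th factor for each $j\in S_a$ and do not involve the other factors. The elements $f=(f_a)$ of $H\coloneqq\bigoplus_aH_a$ are the \emph{multilinear systems} of this type. The type is \emph{square} if it has $r$ members. In that case a zero $x\in P$ of $f$ is \emph{degenerate} if the Jacobian matrix $df_x$ is singular, and the \emph{discriminant} is the closed set
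\[
    \Delta(H)\coloneqq\{[f]\in\bP(H)\mid f\text{ has a degenerate zero in }P\}\,.
\]
\end{definition}

Since $\ker df_x$ is the Zariski tangent space of the zero scheme of $f$, this scheme is finite and reduced exactly when $[f]\notin\Delta(H)$.

In a game of format $\bd$, player $i$ contributes $k_i$ equations: the differences between the expected payoff of the first pure strategy and those of the others. They are multilinear in the strategies of the remaining players. Together they form a square system on $\bP^\bd$ of the \emph{Nash type}, in which each set $[n]\setminus\{i\}$ occurs $k_i$ times. The map from payoff tensors to systems is linear and surjective, so $\Delta(\bd)$ is a cone over $\Delta(H)$. Taking cones preserves irreducible components, codimensions and degrees, and we identify the two varieties from now on.

A \emph{chart} is an open set $U\cong\bC^r$ in $P$ obtained by removing a hyperplane from each factor. On a chart, $H_a$ becomes the space of polynomials that have degree at most one in each group of variables $j\in S_a$ and are independent of the other groups.

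\begin{lemma}\label{lem:taylor}
Fix any type. For $(f,t)\in H\times U$, the Taylor coefficients of $f$ at $t$, together with $t$, form a coordinate system on $H\times U$. Among these coordinates are the values $f_a(t)$ and the derivatives $\partial f_a/\partial t_b(t)$ for which $t_b$ belongs to a factor in $S_a$. The other first derivatives vanish identically.

A nonempty closed subscheme of $\bP(H)\times P$ that is defined over every chart by a homogeneous prime ideal in the Taylor coefficients is integral.
\end{lemma}
\begin{proof}
Each $H_a$ is stable under translations, so $(f,t)\mapsto(f(\,\cdot+t),t)$ is an automorphism of $H\times U$, linear in $f$. This gives the first part. A subscheme as in the second part has the form $Z_0\times U$ over each chart, with $Z_0$ integral. Any two charts meet, so these integral open pieces meet pairwise.
\end{proof}

Let $\xi,h_1,\dots,h_p$ be the hyperplane classes on $\bP(H)\times P$, let $\bh^\bk\coloneqq\prod_jh_j^{k_j}$, and let $\pr$ be the projection to $\bP(H)$. We use the following standard facts.
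\begin{enumerate}
    \item[(A)] Let $Z\subseteq\bP(H)\times P$ be a subvariety of codimension $r+c$. The coefficient of $\xi^c\bh^\bk$ in its class is $\deg(\pr|_Z)\cdot\deg\pr(Z)$ if $\pr|_Z$ is generically finite, and is zero otherwise. This is the pushforward of cycles \cite[Section 1.4]{Ful98}.
    \item[(B)] A dominant morphism between varieties of the same dimension is \'etale over a dense open subset of the target (generic smoothness).
    \item[(C)] The maximal minors of a generic $m\times(m+1)$ matrix generate a prime ideal of codimension two \cite[Chapter II]{ACGH85}.
    \item[(D)] Let $F$ be a bundle of rank $m$ with Chern roots $\rho_1,\dots,\rho_m$ on a nonsingular variety. If the maximal minors of a map $\ko^{m+1}\to F$ define a subscheme of pure codimension two, then its class is $c_1(F)^2-c_2(F)=\frac12\big((\sum_a\rho_a)^2+\sum_a\rho_a^2\big)$. This is a case of the Porteous formula \cite[Theorem 14.4]{Ful98}.
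\end{enumerate}

\section{The degree of the discriminant for cyclic multilinear systems}\label{sec:cyclic}

\subsection{Statement and roadmap}

\begin{definition}
A square type is \emph{cyclic} if its members can be indexed by $\bZ/r$ in such a way that there is a map $\gamma\colon\bZ/r\to[p]$ with
\[
    |\gamma^{-1}(j)|=k_j\quad\text{for all }j\in[p]\,,\qquad \gamma(a),\gamma(a+1)\in S_a\quad\text{for all }a\in\bZ/r\,.
\]
\end{definition}

We then number the coordinates $t_b$ of a chart by $\bZ/r$, with $t_b$ belonging to the factor $\gamma(b)$. The condition says that $f_a$ may involve $t_a$ and $t_{a+1}$. Put
\[
    \ell_a\coloneqq\sum_{j\in S_a}h_j\,,\qquad \kappa\coloneqq\sum_a\ell_a-\sum_{j=1}^p(k_j+1)h_j\,,
\]
and let $\delta$ be the coefficient of $\bh^\bk$ in $(r+\kappa)\prod_a(1+\ell_a)$.

\begin{theorem}\label{thm:cyclic}
For a cyclic type with $p\ge2$, the discriminant $\Delta(H)$ is an irreducible hypersurface of degree $\delta$.
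\end{theorem}

For the rest of this section we fix such a type. Let $R\subseteq\bP(H)\times P$ be the scheme defined by $f(x)=0$ and $\det df_x=0$, so that $\pr(R)=\Delta(H)$. Let $R^\circ\subseteq R$ be the open subset where any $r-1$ rows of $df_x$ are independent. Equivalently, the rows satisfy a linear relation that is unique up to scale and has no zero coefficient. (These are the nondegenerate multiple roots of \cite{CCD13}.) We show in turn that $R$ is integral, that $\pr|_R$ is generically finite, and that it is birational onto its image.

\subsection{The variety of degenerate zeros}

\begin{lemma}\label{lem:integral}
The scheme $R$ is integral of codimension $r+1$, and $R^\circ$ is nonempty.
\end{lemma}
\begin{proof}
In the coordinates of Lemma~\ref{lem:taylor}, $R$ is defined by the $r$ coordinates $f_a(t)$ and by $\det J$. Here $J$ is a matrix whose entries are either zero or further, distinct coordinates. By cyclicity, $u_a\coloneqq J_{a,a}$ and $v_a\coloneqq J_{a,a+1}$ are coordinates. Setting all other entries to zero turns $\det J$ into
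\[
    \prod_a u_a+(-1)^{r-1}\prod_a v_a\,.
\]
This binomial is irreducible, being linear in $u_0$ with coprime coefficients. A nontrivial factorization of the homogeneous polynomial $\det J$ would specialize to one of the binomial. Hence $\det J$ is irreducible, and $R$ is integral of codimension $r+1$ by Lemma~\ref{lem:taylor}.

Specialize further to $u_a=1$ and $v_a=-1$, and call the resulting matrix $K_r$. Its left kernel is given by $\lambda_a=\lambda_{a-1}$ for all $a$, so it is spanned by $(1,\dots,1)$. This yields a point of $R^\circ$.
\end{proof}

\begin{lemma}\label{lem:class}
The map $\pr|_R$ is generically finite, $\Delta(H)$ is an irreducible hypersurface, and $\delta=\deg(\pr|_R)\cdot\deg\Delta(H)$.
\end{lemma}
\begin{proof}
The universal system $f(x)$ is a section of a direct sum $\ke$ of line bundles with classes $\xi+\ell_a$. By Lemma~\ref{lem:taylor}, its zero scheme is nonsingular of codimension $r$. Along this zero scheme, $df_x$ is a bundle map $T_P\to\ke$, whose determinant is a section of a line bundle with class $c_1(\ke)-c_1(T_P)=r\xi+\kappa$. Therefore
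\[
    [R]=(r\xi+\kappa)\prod_a(\xi+\ell_a)\,,
\]
and by homogeneity the coefficient of $\xi\bh^\bk$ in $[R]$ is $\delta$. By (A) and Lemma~\ref{lem:integral}, it suffices to show that $\delta>0$.

Fix $j\in[p]$. The set $T=\gamma^{-1}(j)$ is a nonempty proper subset of $\bZ/r$, so $T\cup(T-1)$ has at least $k_j+1$ elements. Since $j\in S_a$ for every $a$ in this union, the coefficient of $h_j$ in $\kappa$ is nonnegative. Thus all terms in the expansion of $(r+\kappa)\prod_a(1+\ell_a)$ are nonnegative, and one of them is $r\prod_ah_{\gamma(a)}=r\bh^\bk$.
\end{proof}

\subsection{Uniqueness of the degenerate zero}

\begin{lemma}\label{lem:unique}
A general $[f]\in\Delta(H)$ has exactly one degenerate zero.
\end{lemma}
\begin{proof}
The varieties $R$ and $\Delta(H)$ have the same dimension, so $R\setminus R^\circ$ does not dominate $\Delta(H)$. By (B), a general $[f]$ is therefore a nonsingular point of $\Delta(H)$ over which $\pr|_R$ is \'etale and whose fiber lies in $R^\circ$. Let $T_f\subset H$ be the tangent hyperplane at $f$ to the affine cone over $\Delta(H)$.

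Let $x$ be any degenerate zero of $f$. Work in a chart containing $x$, and let $\lambda$ span the left kernel of $df_x$. Every $\dot f\in T_f$ lifts to a tangent vector $(\dot f,\dot x)$ of the cone over $R$ at $(f,x)$. Differentiating the equation $f(x)=0$ gives $\dot f(x)+df_x(\dot x)=0$, and hence
\[
    \sum_a\lambda_a\dot f_a(x)=0\,.
\]
This is a nontrivial linear condition on $\dot f$, so it is the equation of $T_f$. As no $\lambda_a$ vanishes,
\[
    T_f\cap H_a=\{\dot f_a\in H_a\mid \dot f_a(x)=0\}\qquad\text{for every }a\,.
\]
The Segre map is injective, so this subspace determines the components $x_j$ of $x$ for all $j\in S_a$. The sets $S_a$ cover $[p]$. Hence $T_f$, which depends only on $f$, determines $x$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cyclic}]
Lemma~\ref{lem:unique} gives $\deg(\pr|_R)=1$. Now apply Lemma~\ref{lem:class}.
\end{proof}

\section{The irreducible components of the Nash discriminant variety}\label{sec:nash}

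From here on, $H$ is the space of systems of Nash type on $\bP^\bd$.

\subsection{Applying Theorem~\ref{thm:cyclic} to the strictly balanced case}

\begin{corollary}\label{cor:strict}
If $\bd$ is strictly balanced, then $\Delta(\bd)$ is an irreducible hypersurface whose degree is the coefficient of $\prod_iz_i^{d_i-1}$ in \eqref{eq:strict}.
\end{corollary}
\begin{proof}
Cut $\bZ/C$ into consecutive intervals of lengths $k_1,\dots,k_n$, and let $\gamma$ take the value $i$ on the $i$-th interval. Index the Nash type by
\[
    S_a\coloneqq[n]\setminus\{\gamma(a-k_n)\}\,.
\]
Two elements of the same interval are at cyclic distance less than $k_n$. Since $C\ge2k_n+1$, both $a$ and $a+1$ are at cyclic distance at least $k_n$ from $a-k_n$. Thus $\gamma(a),\gamma(a+1)\in S_a$, and the type is cyclic.

Each class $\sum_{j\ne i}h_j$ occurs $k_i$ times among the $\ell_a$, and the coefficient of $h_i$ in $\kappa$ is $(C-k_i)-(k_i+1)=C-2d_i+1$. So the degree given by Theorem~\ref{thm:cyclic} is the stated one.
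\end{proof}

\subsection{Applying Theorem~\ref{thm:cyclic} to the on-boundary case}\label{subsec:boundary}

Let $m\coloneqq k_n=k_1+\dots+k_{n-1}$ and $Y\coloneqq\prod_{i<n}\bP^{k_i}$, so that $\bP^\bd=Y\times\bP^m$ and $\dim Y=m\ge2$. In this subsection, sums over $i$ run from $1$ to $n-1$, and we put $h\coloneqq\sum_ih_i$ and $\bh^\bk\coloneqq\prod_{i<n}h_i^{k_i}$.

A system $f\in H$ in the unknowns $(y,[v])\in Y\times\bP^m$ reads
\[
    g(y)=0\,,\qquad A(y)\,v=0\,.
\]
Here $g$ consists of the $m$ equations of player $n$, which are multilinear in all factors of $Y$. The matrix $A$ has size $m\times(m+1)$. It has $k_i$ rows for each player $i<n$, and their entries are arbitrary forms multilinear in the $y_j$ with $j\in[n-1]\setminus\{i\}$. Define closed subsets of $\bP(H)$ by
\begin{align*}
    D_1&\coloneqq\{[f]\mid g\text{ has a degenerate zero in }Y\}\,,\\
    D_2&\coloneqq\{[f]\mid g(y)=0\text{ and }\rank A(y)<m\text{ for some }y\in Y\}\,.
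\end{align*}

\begin{lemma}\label{lem:split}
We have $\Delta(\bd)=D_1\cup D_2$, and $D_1$ is an irreducible hypersurface of degree \eqref{eq:D1}.
\end{lemma}
\begin{proof}
Every zero $y$ of $g$ extends to a zero $(y,[v])$ of $f$, since $A(y)$ has more columns than rows. At any such zero the Jacobian matrix is block triangular:
\begin{equation}\label{eq:block}
    \begin{pmatrix}dg_y&0\\ B&\bar A\end{pmatrix},
\end{equation}
where $\bar A\colon\bC^{m+1}/\bC v\to\bC^m$ is induced by $A(y)$ and has the same rank. This proves the first claim.

The type of $g$ has $S_a=[n-1]$ for all $a$, so it is cyclic, with $n-1\ge2$ factors. The set $D_1$ is a cone over its discriminant. By Theorem~\ref{thm:cyclic}, $D_1$ is an irreducible hypersurface whose degree is the coefficient of $\bh^\bk$ in
\[
    \Big(m+\sum_i(m-k_i-1)h_i\Big)(1+h)^m\,.
\]
The coefficient of $\bh^\bk$ is $N$ in $h^m$ and $Nk_i$ in $mh_ih^{m-1}$. Hence $\deg D_1=N\big(m+\sum_ik_i(m-k_i-1)\big)$, which is \eqref{eq:D1}.
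\end{proof}

Let $W\subseteq\bP(H)\times Y$ be the scheme defined by $g(y)=0$ and the maximal minors of $A(y)$, so that $\pr(W)=D_2$. Apply Lemma~\ref{lem:taylor} on $Y$ to the list of all entries of $g$ and $A$. It shows that the entries of $g(y)$ and $A(y)$ are distinct coordinates. So $\{g(y)=0\}$ is nonsingular of codimension $m$, and by (C), $W$ is an integral subscheme of codimension two in it. Likewise, each fiber $W_y\subset\bP(H)$ is irreducible of codimension $m+2$.

\begin{lemma}\label{lem:W}
The map $W\to D_2$ is birational. In particular, $D_2$ is irreducible of codimension two.
\end{lemma}
\begin{proof}
Let $y\ne y'$ be points of $Y$. We claim that $W_y\cap W_{y'}$ has codimension at least $m+1$ in $W_y$. The cone over $W_y$ is the product of the irreducible sets $\{g\mid g(y)=0\}$ and $\{A\mid\rank A(y)<m\}$. On the first, $g(y')=0$ imposes $m$ independent linear conditions, because multilinear forms separate the points of $Y$. So it suffices to find $A$ with $\rank A(y)<m=\rank A(y')$.

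Choose $j<n$ with $y_j\ne y'_j$, and a player $i<n$ with $i\ne j$. Take $A=(\operatorname{diag}(s_1,\dots,s_m)\mid0)$, where no $s_a$ vanishes at $y'$ and $s_a(y)=0$ for one row $a$ of player $i$. This is possible because the entries of that row involve $y_j$. The claim follows.

Since $y'$ varies in dimension $m$, the triples $([f],y,y')$ with $y'\ne y$ and $[f]\in W_y\cap W_{y'}$ form a set of dimension less than $\dim W$. Hence a general point of $W$ is alone in its fiber over $D_2$. Finally, $\dim W=\dim\bP(H)-2$.
\end{proof}

\begin{lemma}\label{lem:degD2}
The degree of $D_2$ is \eqref{eq:D2}.
\end{lemma}
\begin{proof}
On $\bP(H)\times Y$, the rows of $A$ belonging to player $i$ have entries of class $\rho_i\coloneqq\xi+h-h_i$. Put $\sigma\coloneqq\sum_ik_i\rho_i=m\xi+\sum_i(m-k_i)h_i$. Applying (D) on $\{g(y)=0\}$ gives
\[
    [W]=\tfrac12(\xi+h)^m\Big(\sigma^2+\sum_ik_i\rho_i^2\Big)\,.
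\]
By (A) and Lemma~\ref{lem:W}, $\deg D_2$ is the coefficient of $\xi^2\bh^\bk$ in this class.

Write $h_0\coloneqq\xi$ and $k_0\coloneqq2$. By the multinomial theorem, for $0\le j,l\le n-1$ the coefficient of $\xi^2\bh^\bk$ in $(\xi+h)^mh_jh_l$ is $\frac N2k_jk_l$ if $j\ne l$, and $\frac N2k_j(k_j-1)$ if $j=l$. For a linear form $u=\sum_{j=0}^{n-1}u_jh_j$, the coefficient in $(\xi+h)^mu^2$ is therefore $\frac N2q(u)$, where
\[
    q(u)\coloneqq\Big(\sum_{j=0}^{n-1}k_ju_j\Big)^2-\sum_{j=0}^{n-1}k_ju_j^2\,.
\]
Using $\sum_ik_i(m-k_i)=2e_2$, we find
\begin{align*}
    q(\sigma)&=(2m+2e_2)^2-2m^2-\sum_ik_i(m-k_i)^2\,,\\
    \sum_ik_i\,q(\rho_i)&=\sum_ik_i(m-k_i+2)(m-k_i+1)=\sum_ik_i(m-k_i)^2+6e_2+2m\,.
\end{align*}
Adding these and multiplying by $N/4$ gives
\[
    \deg D_2=\frac N2\big(m(m+1)+(4m+3)e_2+2e_2^2\big)\,,
\]
which is \eqref{eq:D2} because $m=d_n-1$.
\end{proof}

\begin{corollary}\label{cor:boundary}
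If $\bd$ is on-boundary, then the irreducible components of $\Delta(\bd)$ are $D_1$ and $D_2$. They have codimensions one and two, and degrees \eqref{eq:D1} and \eqref{eq:D2}.
\end{corollary}
\begin{proof}
After Lemmas~\ref{lem:split}, \ref{lem:W} and \ref{lem:degD2}, it remains to see that $D_2\not\subseteq D_1$. Take $A=0$ and any $g$ without degenerate zeros. Then $g$ has a zero, since $m$ hyperplane sections of the $m$-dimensional Segre variety $Y$ always meet. This system lies in $D_2\setminus D_1$.
\end{proof}

\begin{example}
Corollary~\ref{cor:strict} gives degree $6$ for $\bd=(2,2,2)$ and degree $80$ for $\bd=(2,2,2,2)$. For $\bd=(2,2,3)$ we have $m=N=2$ and $e_2=1$, so $\deg D_1=4$ and $\deg D_2=19$. These values agree with \cite{APS26,NPST26}.
\end{example}

\subsection{Comparing \texorpdfstring{$\Delta(\bd)$}{Delta(d)} with the \texorpdfstring{$\ka$}{A}-discriminant}

The two theorems of the introduction are now proved. We finish by recovering the description of $\nabla_{\!\ka}$ in \cite{NPST26}. The Nashmatrix $\ka$ lists the exponent vectors of $\sum_a\lambda_af_a(x)$, viewed as a polynomial in $\lambda$ and the homogeneous coordinates of $x$. By definition, $\nabla_{\!\ka}$ is the closure of the set of $[f]$ for which this polynomial has a singular zero with all coordinates nonzero. By Euler's relation, this means that $f$ has a zero $x$ in the torus of $\bP^\bd$ at which the left kernel of $df_x$ contains a vector $\lambda$ with no zero entry.

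\begin{proposition}
If $\bd$ is strictly balanced, then $\nabla_{\!\ka}=\Delta(\bd)$. If $\bd$ is on-boundary, then $\nabla_{\!\ka}=D_2$.
\end{proposition}
\begin{proof}
Clearly $\nabla_{\!\ka}\subseteq\Delta(\bd)$. In the strictly balanced case, the points of $R^\circ$ over the torus are dense in $R$ by Lemma~\ref{lem:integral}, and they map into $\nabla_{\!\ka}$. This gives equality.

In the on-boundary case, a left kernel vector of \eqref{eq:block} with no zero entry forces $\bar A$ to be singular, so $\nabla_{\!\ka}\subseteq D_2$. Conversely, let $R_2\subseteq\bP(H)\times\bP^\bd$ be defined by $f(x)=0$ and $\det\bar A=0$. It maps onto $D_2$, and it is irreducible by Lemma~\ref{lem:taylor} and the irreducibility of the generic determinant. Consider the open subset of $R_2$ where $x$ lies in the torus and any $C-1$ rows of \eqref{eq:block} are independent. It maps into $\nabla_{\!\ka}$, so we need only show that it is nonempty.

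Fix $x$ in the torus. By Lemma~\ref{lem:taylor} we may prescribe $dg_y=-I_m$ and $\bar A=K_m$, the matrix from the proof of Lemma~\ref{lem:integral}. We may also take $B$ to have a single nonzero entry, equal to $1$, in each column, because $n\ge3$ ensures that each variable of $Y$ occurs in the equations of some player $i<n$. The left kernel of \eqref{eq:block} is then spanned by $(1,\dots,1)$.
\end{proof}

\end{document}
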